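\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\D{{\cal D}}
\def\G{{\cal G}}
\newcommand{\eq}[1]{(\ref{#1})}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
{\Large\bf Neutrino masses from nonstandard supersymmetry breaking terms at two loops\\}
\vfill
{\large\bf Abstract\\[10pt]}
\parbox[t]{\textwidth}{
Lepton number violating slepton--Higgs quartic couplings are known to give Majorana neutrino masses at one loop. We calculate these masses at two loops for the most general such coupling, with arbitrary superpartner masses, phases and slepton flavour structure, neglecting the lepton Yukawa couplings. The result contains a term proportional to the higgsino mass which requires neither gaugino masses nor sneutrino--antisneutrino mixing. It is of leading order when the gaugino masses are loop suppressed. For non-holomorphic quartics it is enhanced by $\tan\beta$ and can dominate.}
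\vfill
\end{center}
\end{titlepage}

{\bf 1.} When supersymmetry is broken by an auxiliary field $F$ and the breaking is communicated at a scale $M$, soft terms of order $F/M$ are accompanied by dimensionless hard couplings of order $F/M^2$ \cite{Martin}. Fr\`ere, Libanov and Troitsky observed that one of these, $(\tilde LH_U)^2$, gives the neutrinos of the MSSM a finite Majorana mass through a loop of sleptons and a massive gaugino \cite{FLT}. The same loop converts any sneutrino--antisneutrino splitting into a neutrino mass \cite{GH,HKK}, and it is known with full neutralino and flavour mixing \cite{DHR}. Brignole, Joaquim and Rossi evaluated it for the non-holomorphic quartics containing $H_D^*$ and obtained renormalization group equations \cite{BJR}; see also refs.~\cite{related}. To our knowledge this mechanism has not been calculated beyond one loop. The two-loop masses of refs.~\cite{RPV} have a different origin, $R$ parity violation.

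The one-loop mass is proportional to the gaugino masses and, for non-holomorphic quartics, to powers of $\cos\beta$. These factors are small in many spectra, and the next order need not share them. Here we calculate the next order, eq.~\eq{main}. For degenerate superpartners it is a per cent correction. For light gauginos the one-loop formula misses a leading term, eq.~\eq{light}, which is proportional to the higgsino mass $\mu$.

{\bf 2.} Consider the MSSM with conserved $R$ parity, in the conventions of ref.~\cite{primer}. Let $\bar H_D$ be the charge conjugate of $H_D$. We introduce a light doublet $\Phi_H=H$ and a heavy doublet $\Phi_A=A$ by
$$
H_U=\sum_r u_r\Phi_r=s_\beta H+c_\beta A,\qquad
\bar H_D=\sum_r d_r\Phi_r=c_\beta H-s_\beta A .
$$
The angle is defined so that $H$ is the null vector of the loop-corrected Higgs mass matrix at zero momentum. The most general $\Delta L=2$ quartic coupling of slepton and Higgs doublets is
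\be
V=\frac12\sum h^{rr'}_{ij}\,(\tilde L_i\cdot\Phi_r)(\tilde L_j\cdot\Phi_{r'})+{\rm h.c.},
\qquad h^{rr'}_{ij}=h^{r'r}_{ji},
\label{term}
\ee
where the dot is the antisymmetric $SU(2)$ product. We write $h\equiv h^{HH}$. The coupling $(\tilde LH_U)^2$ of ref.~\cite{FLT} has $h^{HA}=h\cot\beta$. The couplings $(\tilde LH_U)(\tilde L\bar H_D)$, symmetric in flavour, and $(\tilde L\bar H_D)^2$ have $h^{HA}=h\cot2\beta$ and $h^{HA}=-h\tan\beta$, respectively.

We want the coefficient of the Standard Model operator
$$
{\cal L}=-\tfrac12\kappa_{ij}(\ell_i\cdot H)(\ell_j\cdot H)+{\rm h.c.},
$$
which gives $m_\nu=\kappa v^2$ with $v=174$~GeV. We work to first order in \eq{term} and neglect $v^2$ relative to the superpartner masses. We also neglect the lepton Yukawa couplings and their trilinear partners, so the slepton mass matrix may be taken diagonal without loss of generality. The MSSM parameters are defined in the $\overline{\rm DR}'$ scheme \cite{DR} and $\kappa$ in the $\overline{\rm MS}$ scheme, all at a scale $Q$.

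The generators $T^I$ include the gauge couplings $g_1=g'$ and $g_2=g$. Summed over $I$ in the group $a$, $T^IT^I$ equals $C_a$ on a doublet and $G_a$ on a gaugino, while $T^IH\otimes T^IH=p_a\,H\otimes H$. Here
$$
C_1=\tfrac14g'^2,\quad C_2=\tfrac34g^2,\quad G_1=0,\quad G_2=2g^2,\quad p_a=\tfrac14g_a^2 .
$$
We put $C=C_1+C_2$ and $p=p_1+p_2$. The squared masses are $x_i=m^2_{\tilde L_i}$, $z_a=|M_a|^2$, $y_H=0$ and $y_A=m_A^2$. Momenta are Euclidean, $t=k^2$, and
$$
D_i=\frac1{t+x_i},\qquad \Delta_a=\frac1{t+z_a},\qquad \Delta_\mu=\frac1{t+|\mu|^2}.
$$

Our result is
\be
\begin{split}
\kappa_{ij}={}&\frac{2}{16\pi^2}\sum_a p_a\int_0^\infty\! t\,dt\,\Delta_aD_iD_j
\bigg[h_{ij}M_a^*\\
&\quad+\frac{h_{ij}(S_a+V_{ai}+V_{aj}+M_a^*W_{aij})+M_a^*U_{ij}}{16\pi^2}\bigg]
+\frac{K_{ij}+K_{ji}}{(16\pi^2)^2},
\end{split}
\label{main}
\ee
with $S$, $V$, $W$, $U$ and $K$ given in eqs.~\eq{S}, \eq{V}, \eq{W}, \eq{U} and \eq{K}. The first term in brackets is the known one-loop contribution \cite{FLT,BJR}.\footnote{For $M_1=M_2$ it is eq.~(3) of ref.~\cite{FLT}, up to the normalization of $h$, provided the argument of the function $f$ there is read as $m^2_{\tilde\nu}/m^2_{\tilde Z}$. This reading agrees with ref.~\cite{BJR}.} It follows from the gaugino exchange term $-M_a^*\Delta_a(\tilde L^\dagger T^I\ell)^2$ in the Euclidean action and the contraction $\langle\tilde L_i^*\tilde L_j^*\rangle=-h_{ij}HH\,D_iD_j$.

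The remaining terms are built from the following functions of $t$. Let $l=k-q$ and $\int_q=16\pi^2\int d^dq/(2\pi)^d$, with poles minimally subtracted. Then
\begin{align*}
&\int_q\frac1{q^2+x}=J(x)=x\Big(\ln\frac x{Q^2}-1\Big),\qquad
\int_q\frac{\{1,\,k\cdot q/t\}}{(q^2+x)(l^2+y)}=\{B,B_1\}(x,y),\\
&\{B,B_1\}(x,y)=-\int_0^1\!d\alpha\,\{1,\alpha\}\ln\frac{(1-\alpha)x+\alpha y+\alpha(1-\alpha)t}{Q^2},\\
&E(x)=\int_q\frac{q^2-t}{(q^2+x)\,l^4}=\frac xt\ln\frac{t+x}x-\ln\frac{t+x}{Q^2},\\
&\{N_r,R_r\}(x,x')=\int_q\frac{\{1,\,2k\cdot q\}}{(q^2+x)(q^2+x')(l^2+y_r)}\\
&\phantom{\{N_r,R_r\}(x,x')}=\frac{\{B,2tB_1\}(x,y_r)-\{B,2tB_1\}(x',y_r)}{x'-x}.
\end{align*}
The subscript $r$ is omitted when $r=H$. A superscript $0$ means $t=0$, and the scaleless $B^0(0,0)$ is zero.

{\bf 3.} We now derive \eq{main}. The calculation is done in the unbroken phase, with zero external momenta, in dimensional reduction. We use the Landau gauge propagator $\D_{\rho\sigma}=(\delta_{\rho\sigma}-l_\rho l_\sigma/l^2)/l^2$. Loops of the low energy theory are then scaleless. Therefore $\kappa$ is the MSSM amplitude with all poles minimally subtracted, corrected for field normalization and for the change of scheme.

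The graphs can be listed as follows. A heavy line whose removal disconnects a graph must be $R$-even. It can only be an $A$ on an external Higgs leg, and this is excluded by the definition of $\beta$. From a one-particle irreducible two-loop graph, remove the vertex \eq{term}. According to whether zero, one or two of its Higgs legs were internal, what remains is
\begin{itemize}
\item[(i)] a one-loop graph for $\ell\ell\to\tilde L\tilde L$;
\item[(ii)] a tree graph for $\ell\ell H\to\tilde L\tilde L\Phi$;
\item[(iii)] two tree graphs, for $\ell\ell\to\tilde L\tilde L$ and $HH\to\Phi\Phi$.
\end{itemize}
A scalar at zero momentum cannot emit a transverse gauge boson. Class (ii) thus reduces to $D$-term scattering and higgsino exchange, and class (iii) to $D$-term scattering. In class (i), gauge boson exchange between an external lepton and either slepton also vanishes: its numerator is $\slashed l\gamma_\rho\D_{\rho\sigma}k_\sigma$, whose scalar part is zero. Class (i) then consists of gaugino and slepton self-energies, vertex corrections, gauge boson exchange between the two leptons, and rescattering of the two sleptons.

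In our Feynman rules a graph with $n$ vertices of the action has the sign $(-1)^{n-1}$. The gauge vertices are $-i\gamma_\rho T^I$ and $-(q+q')_\rho T^I$, the gaugino vertex is $\sqrt2(\phi^\dagger T^I\psi)\lambda^I$, and the $D$-term potential is $\frac12(\sum\phi^\dagger T^I\phi)^2$. The gaugino and higgsino propagators are
$$
{\cal S}_a=(-i\slashed k+M_a^*P_L+M_aP_R)\Delta_a,\qquad
{\cal S}_\mu=(-i\slashed k-\mu^*P_L-\mu P_R)\Delta_\mu .
$$
Exchange of a higgsino adds to the action the term
\be
-2\,\bar\lambda^{I'}(H_U^\dagger P_L-\bar H_D^\dagger P_R)\,T^{I'}{\cal S}_\mu T^I\,(H_UP_R-\bar H_DP_L)\lambda^I .
\label{chain}
\ee
The integrals reduce with the help of $2k\cdot l=t-q^2+l^2$, $2q\cdot l=t-q^2-l^2$ and
\begin{gather}
2tB_1(x,y)=J(y)-J(x)+(t-x+y)B(x,y),\label{red}\\
\int_q\frac{k_\rho\D_{\rho\sigma}k_\sigma}{(q^2+x)(q^2+x')}=\frac34R(x,x').\nonumber
\end{gather}
The last relation holds because $k\D k$ and $k\cdot q/l^2$ have the angular averages $\frac34$ and $\frac12$ times $\min(t,q^2)/\max(t,q^2)$. The self-energies below are standard \cite{PBMZ}; we give them in our gauge.

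Write the correction to the inverse gaugino propagator as $(i\slashed k\Sigma_a+\Sigma_a^MP_L+\Sigma_a^{M*}P_R)/16\pi^2$. The gauge loop is $G_a\int_q\gamma_\rho{\cal S}_a(q)\gamma_\sigma\D_{\rho\sigma}$, and the Higgs loop follows from \eq{chain}. Adding the fermion--sfermion loops gives
\begin{align*}
\Sigma_a&=G_a+2\sum_f n_{af}B_1(0,m^2_{\tilde f})+g_a^2\sum_rB_1(|\mu|^2,y_r),\\
\Sigma_a^M&=3G_aM_aB(z_a,0)-g_a^2\mu^*s_{2\beta}\,\delta B,\qquad
\delta B=B(|\mu|^2,0)-B(|\mu|^2,m_A^2).
\end{align*}
Here $f$ runs over the quark and lepton multiplets, and $n_{af}$ is $g_a^2$ times the Dynkin index. Expanding the chirality-flipping part of the propagator to first order, we find
\be
S_a=\Delta_a\big[t\,\Sigma_a^{M*}-M_a^{*2}\Sigma_a^M-2tM_a^*\Sigma_a\big].
\label{S}
\ee

The $\ell_i\tilde L_i\lambda_a$ vertex is multiplied by $1+(\Gamma_0+i\slashed k\Gamma_1)/16\pi^2$. Gauge boson exchange between the gaugino and the lepton or the slepton contributes to $\Gamma_0+i\slashed k\Gamma_1$, respectively,
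\begin{align*}
-\frac{G_a}2\int_q\frac{\gamma_\rho(\slashed q+iM_a^*)\slashed l\gamma_\sigma\D_{\rho\sigma}}{(q^2+z_a)\,l^2}
&=\frac34G_a\Big[B+E+\frac{i\slashed kM_a^*}t(B-E)\Big],\\
G_a\int_q\frac{\gamma_\rho(\slashed q+iM_a^*)\D_{\rho\sigma}k_\sigma}{(q^2+z_a)(q^2+x_i)}
&=\frac34G_aR(z_a,x_i)\Big[1+\frac{i\slashed kM_a^*}t\Big],
\end{align*}
where $B=B(z_a,0)$ and $E=E(z_a)$. Exchange of a second gaugino has the group factor $T^{I'}T^IT^{I'}=(C_b-\frac12\delta_{ab}G_a)T^I$ and contributes
$$
-i\sum_b(2C_b-\delta_{ab}G_a)M_b^*\int_q\frac{\slashed l}{(q^2+x_i)(q^2+z_b)\,l^2}.
$$
Multiplication by the gaugino propagator gives $V_{ai}=M_a^*\Gamma_0+t\Gamma_1$, that is,
\be
\begin{split}
V_{ai}={}&\tfrac32G_aM_a^*\big[B(z_a,0)+R(z_a,x_i)\big]\\
&-\sum_b(2C_b-\delta_{ab}G_a)M_b^*\big[tN-\tfrac12R\big](x_i,z_b).
\end{split}
\label{V}
\ee

The slepton self-energy $\Pi_i/16\pi^2$ is the sum of the gauge loop $-4C\int_qk\D k/(q^2+x_i)$, the gaugino loop $4\sum_bC_b\int_qq\cdot l/[(q^2+z_b)l^2]$ and the $D$-term tadpoles $CJ(x_i)-\frac12g'^2{\cal Y}$. Here ${\cal Y}=\sum YJ(m^2)$, summed over all complex scalar components. The sum is
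\begin{align*}
\Pi_i={}&C\big[2J(x_i)-2(t-x_i)B(x_i,0)-(t+x_i)E(x_i)\big]\\
&+2\sum_bC_b\big[(t+z_b)B(z_b,0)-J(z_b)\big]-\tfrac12g'^2{\cal Y}.
\end{align*}

Both the lepton pair and the slepton pair are in the isotriplet channel, so exchanges within a pair have the group factor $p$. Slepton rescattering multiplies the one-loop integrand by $-3pR(x_i,x_j)$ for a gauge boson and by $-pB^0(x_i,x_j)$ for the $D$-term. Here and below we omit the common $1/16\pi^2$. A gauge boson exchanged between the leptons replaces $\Delta_a$ by
$$
-3p\int_q\frac1{l^4(q^2+z_a)}=3p\,\Delta_aE(z_a),
$$
where we used $\int_q l^{-4}=0$. The pole of this integral and that of $B^0(0,0)$ are infrared. They cancel against the counterterm of $\kappa$ in the low energy theory.

Heavy loops change the kinetic terms of $\ell_i$ and $H$ by
\begin{align*}
\zeta_i&=2\sum_bC_bB_1^0(z_b,x_i),\\
\zeta_H&=\partial_t\Big\{2\sum_bC_b\big[t+z_b+|\mu|^2+2s_{2\beta}{\rm Re}(\mu M_b)\big]B(z_b,|\mu|^2)\\
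&\qquad\qquad-3\sum_{\tilde q=\tilde t,\tilde b}|a_q|^2B(m^2_{\tilde Q},m^2_{\tilde q})\Big\}_{t=0},
\end{align*}
where $a_q$ is the trilinear coupling of $H$ to the third generation squarks. To convert $\kappa$ to $\overline{\rm MS}$ we add the finite contributions of the $2\epsilon$ epsilon-scalars in the low energy theory, as in ref.~\cite{MV}. They are $-2p$ from exchange between the leptons and $-C$ from the two lepton legs. These pieces add up to
\be
\begin{split}
W_{aij}={}&-D_i\Pi_i-D_j\Pi_j+p\big[3E(z_a)-3R(x_i,x_j)-B^0(x_i,x_j)\big]\\
&-\tfrac12(\zeta_i+\zeta_j)-\zeta_H-C-2p .
\end{split}
\label{W}
\ee

We turn to classes (ii) and (iii). The $D$-term contains $\sum_r\omega_r\Phi_r^\dagger T^IH$, with $\omega_H=-c_{2\beta}$ and $\omega_A=s_{2\beta}$. A slepton and a Higgs field in the same bracket of \eq{term} have the group factor $-C$. In different brackets they have $-p$, and two Higgs fields have $+p$. Each scalar bubble enters with a minus sign, so
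\be
\begin{split}
U_{ij}={}&\sum_r\omega_r\big[(Ch^{Hr}_{ij}+p\,h^{rH}_{ij})B(x_j,y_r)+(i\leftrightarrow j)\big]\\
&-p\sum_{r,r'}\omega_r\omega_{r'}h^{rr'}_{ij}B^0(y_r,y_{r'}).
\end{split}
\label{U}
\ee

The last graph has the fermion line $\ell_i$--$\lambda_a$--higgsino--$\lambda_b$--$\ell_j$. To obtain it, substitute $\lambda^I=-\sqrt2\,{\cal S}_a\tilde L^\dagger T^I\ell$ in \eq{chain} and take the Higgs field on the right to be external. The other three scalars are contracted with \eq{term}. The numerical factor is $(-2)(\sqrt2)^2(-1)=4$, and the group factor is
\begin{align*}
&h^{Hr}_{ij}(T^I\ell_i\cdot H)(T^{I'}\ell_j\cdot T^{I'}T^IH)+h^{rH}_{ij}(T^I\ell_i\cdot T^{I'}T^IH)(T^{I'}\ell_j\cdot H)\\
&\quad=X^{abr}_{ij}(\ell_i\cdot H)(\ell_j\cdot H),\qquad
X^{abr}_{ij}=p_aC_b\,h^{Hr}_{ij}+p_b\big(C_a-\tfrac12\delta_{ab}G_a\big)h^{rH}_{ij}.
\end{align*}
The scalar part of the spinor chain is
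\begin{align*}
&P_L{\cal S}_b(q)(u_rP_L-d_rP_R){\cal S}_\mu(k)(s_\beta P_R-c_\beta P_L){\cal S}_a(k)P_L\\
&\quad\to-\frac{\Delta_a\Delta_\mu}{q^2+z_b}\big[u_rM_b^*(s_\beta t-c_\beta\mu^*M_a^*)+d_r\,k\cdot q\,(s_\beta\mu+c_\beta M_a^*)\big].
\end{align*}
The scalar propagators are $D_i$, $1/(q^2+x_j)$ and $1/(l^2+y_r)$. Integration over $q$ gives
\be
\begin{split}
K_{ij}=-4\sum_{a,b,r}X^{abr}_{ij}\int_0^\infty\! t\,dt\,\Delta_a\Delta_\mu D_i
\Big[&u_rM_b^*(s_\beta t-c_\beta\mu^*M_a^*)N_r(x_j,z_b)\\
&+\tfrac12d_r(s_\beta\mu+c_\beta M_a^*)R_r(x_j,z_b)\Big].
\end{split}
\label{K}
\ee

This exhausts the list of graphs. Every integrand in \eq{main} and \eq{K} falls at least as $t^{-2}\ln t$. No overall counterterm is needed, in agreement with the power counting of ref.~\cite{FLT}, and it was legitimate to do the last integration in four dimensions.

{\bf 4.} The result can be checked in several ways. First add a longitudinal part $\xi\,l_\rho l_\sigma/l^4$ to the gauge propagator. Define $e_i=\int t\,dt\,\Delta_aD_iD_jE(x_i)$, and $e_j$, $e_a$ likewise with $E(x_j)$, $E(z_a)$. In units of $2\xi h_{ij}p_aM_a^*/(16\pi^2)^2$ the additional contributions are
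\begin{center}
\begin{tabular}{ll}
gaugino self-energy & $-G_ae_a$\\
slepton self-energies & $-C(e_i+e_j)$\\
vertex corrections & $2G_ae_a+(C-\frac12G_a)(e_i+e_j)$\\
slepton--slepton exchange & $p\,(e_a-e_i-e_j)$\\
lepton--lepton exchange & $p\,e_a$\\
lepton--opposite slepton exchange & $(p+\frac12G_a)(e_i+e_j-2e_a)$
\end{tabular}
\end{center}
Their sum is zero. The graphs with a gauge boson on a Higgs leg add up to a scaleless integral by the Ward identity.

Next consider the dependence on $Q$ for the couplings $(\tilde LH_U)^2$ and $(\tilde L\bar H_D)^2$, labelled by $\Omega=+1$ and $-1$. Put $b_1=11g'^2$, $b_2=g^2$ and $\gamma=4\sum_bC_bz_b+\frac12g'^2{\rm Tr}\,Ym^2$. The coefficients of $\ln Q^2$ are
\begin{align*}
S_a/M_a^*&:\ -3G_a-2b_a(1-z_a\Delta_a), &
(V_{ai}+V_{aj})/M_a^*&:\ 3G_a,\\
W_{aij}&:\ 2p-C-\gamma(D_i+D_j), &
U_{ij}/h_{ij}&:\ 2\Omega(C+p)-p\,s^2_{2\beta}.
\end{align*}
The parameters in the one-loop term run as well. Under $16\pi^2d/d\ln Q^2$, both $\ln g_a^2$ and $\ln M_a$ change by $b_a$, and $x_i$ changes by $-\gamma$ \cite{primer}. The gauge running of $\ln h$ is $-4C$ for $\Omega=1$ and $4p$ for $\Omega=-1$, by eqs.~(10) and (8) of ref.~\cite{BJR}. All dependence on masses cancels, and in both cases
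$$
16\pi^2\frac{d\ln\kappa}{d\ln Q}=6(p-C)+2p\,c^2_{2\beta}=-3g^2+4\lambda,\qquad
\lambda=\tfrac18(g^2+g'^2)c_{2\beta}^2 .
$$
This is the Standard Model equation \cite{ADKLR} for the potential $\lambda(H^\dagger H)^2$. Its quark Yukawa terms come from the running of the quartic and of $\beta$.

These two tests do not probe $K$, which is finite and gauge independent by itself. Its building block \eq{chain} can be tested separately. With both Higgs fields external it gives the familiar wino mass shift $-m_W^2s_{2\beta}/\mu$ at large $\mu$ \cite{primer}. With the Higgs fields contracted it gives the known higgsino threshold correction to the gaugino masses \cite{PBMZ,GLMR}.

{\bf 5.} We now evaluate \eq{main} in two limits, taking $g^2=0.41$ and $g'^2=0.13$ in numerical estimates. We abbreviate
$$
\G=g^4+4g^2g'^2+g'^4,\qquad
\chi=-\int_0^1\frac{\ln[\alpha(1-\alpha)]}{1-\alpha+\alpha^2}\,d\alpha=2.3439\ldots
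$$
For symmetric $h^{HA}$ one has $\sum_{a,b}X^{abr}_{ij}=\frac18\G\,h^{Hr}_{ij}$. With equal masses, in units $m=Q=1$ and with $\tau=1+t$, the Feynman parameter representation gives
\begin{gather*}
\int_0^\infty\! dt\,\frac{B(1,0)}{\tau^n}=\frac2{n-1}-\sum_{j\ge n-1}\frac1{j^2},\qquad
\int_0^\infty\! dt\,\frac{B(1,0)-B(1,1)}\tau=\frac32\chi-\frac{\pi^2}6,\\
\int_0^\infty\! dt\,\frac{B(1,1)}{\tau^{n}}=2-\chi,\quad\frac32-\frac23\chi,\quad\frac{23}{18}-\frac59\chi
\qquad(n=2,3,4).
\end{gather*}

First let all heavy masses be equal to $m$, with $M_a=m$. Take the coupling $(\tilde LH_U)^2$, set $a_q=0$ and drop terms suppressed by $\cot\beta$. Then $N(1,1)=t^{-1}\ln\tau$ and $R(1,1)=2-2N(1,1)$. The averages with the one-loop weight $2t/\tau^3$ are
\begin{gather*}
\langle S_a\rangle=\tfrac23n_a-\tfrac73G_a+\tfrac19(4\chi-5)g_a^2,\qquad
\langle V_{ai}\rangle=\tfrac52G_a-2C,\\
\langle W_{aij}\rangle=-\tfrac{11}3C-8p+\tfrac13g'^2,
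\end{gather*}
where $n_a=\sum_fn_{af}$, so that $n_1=10g'^2$ and $n_2=6g^2$. Also $U=0$ and $K_{ij}+K_{ji}=-\frac34\G h_{ij}$. Hence
\be
\kappa(m)=\frac{(g^2+g'^2)h}{64\pi^2m}\left[1+\frac{(16\chi-71)g^4-840g^2g'^2+(16\chi-17)g'^4}{576\pi^2(g^2+g'^2)}\right].
\label{deg}
\ee
The correction is $-1.6\%$, so the one-loop formula is accurate for this spectrum.

Now let the gauginos be much lighter than the sleptons and higgsinos, and let $h^{HA}$ be symmetric in flavour. Only $S_a$ and $K$ survive at $M_a=0$. Up to terms of order $g^4M_a$ and $g^2M_a^3$, modulo logarithms,
\be
\begin{split}
\kappa_{ij}={}&\frac{h_{ij}}{32\pi^2}\int_0^\infty\! dt\,D_iD_j
\Big[g^2M_2^*+g'^2M_1^*-\frac{g^4+g'^4}{16\pi^2}\,\mu s_{2\beta}\,\delta B\Big]\\
&-\frac{\G\mu s_\beta}{4(16\pi^2)^2}\int_0^\infty\! dt\,\Delta_\mu
\Big[D_i\big(c_\beta h_{ij}R_H-s_\beta h^{HA}_{ij}R_A\big)(x_j,0)+(i\leftrightarrow j)\Big].
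\end{split}
\label{light}
\ee
Both $1/(l^2+m_A^2)$ and $1/l^2-1/(l^2+m_A^2)$ decrease with $l^2$. Pairing $q$ with $-q$ in the definition of $R_r$ therefore shows that $R_H>R_A>0$. Also $\delta B>0$. For the coupling of ref.~\cite{FLT}, all terms proportional to $\mu$ thus have the same sign. {\em If $\mu s_{2\beta}\ne0$, that coupling generates a neutrino mass even at $M_1=M_2=0$, for any scalar masses.}

For $m_{\tilde L_i}=m_A=|\mu|=m$, eq.~\eq{red} gives
$$
R_H(1,0)=1-t^{-1}\ln\tau+t\ln(\tau/t),\qquad R_A(1,0)=\tau B(1,0)-tB(1,1)-1 .
$$
The integrals of $\delta B$, $R_H$ and $R_A$ with the weight $\tau^{-2}$ are $\chi-\pi^2/6=0.699$, $1$ and $1+\chi/2-\pi^2/6=0.527$. Therefore
\be
\begin{split}
\kappa=\frac1{32\pi^2m^2}\Big\{&h\,(g^2M_2^*+g'^2M_1^*)\\
&-\frac\mu{16\pi^2}\big[0.699(g^4+g'^4)s_{2\beta}h+\G s_\beta(c_\beta h-0.527s_\beta h^{HA})\big]\Big\}.
\end{split}
\label{num}
\ee
With anomaly mediated gaugino masses $M_a=b_am_{3/2}/16\pi^2$ \cite{GLMR} and $\mu\sim m_{3/2}$, the two lines are of the same order. For $(\tilde LH_U)^2$ their ratio is $-0.63\,s_{2\beta}\,\mu/m_{3/2}$. Most of this can be reproduced by using threshold-corrected gaugino masses in the one-loop formula. The part proportional to $g^2g'^2$ cannot.

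The term with $h^{HA}$ has no one-loop counterpart. For $(\tilde LH_U)(\tilde L\bar H_D)$ at large $\tan\beta$, with real $M_1=M_2$,
\be
\frac{\kappa^{\mbox{\scriptsize 2-loop}}}{\kappa^{\mbox{\scriptsize 1-loop}}}
\simeq-\frac{0.527\,\G}{32\pi^2(g^2+g'^2)}\,\frac{\mu\tan\beta}{M_2}
\simeq-\frac{\mu\tan\beta}{810\,M_2}.
\label{ratio}
\ee
For $(\tilde L\bar H_D)^2$ the ratio is twice as large. With $|\mu|=300M_2$ and $\tan\beta=10$, the two-loop term exceeds the one-loop term by factors of about $4$ and $7$. The enhancement is analogous to that of the bottom quark mass \cite{HRS}, and to that of the one-loop correction to a K\"ahler operator in ref.~\cite{BJR}.

A symmetry explains why this term is not suppressed. Set the gaugino masses, the soft trilinear terms and $B\mu$ to zero, so that $c_\beta=0$. The Lagrangian then has an $R$ symmetry with superfield charges $R(H_U)=0$, $R(H_D)=2$ and $R(L)=1$. It forbids gaugino masses and sneutrino--antisneutrino mixing to all orders of perturbation theory. It allows $\mu$, the quartic $(\tilde LH_U)(\tilde L\bar H_D)$ and the operator $(\ell H_U)^2$. In this limit $h=0$ and $h^{HA}\ne0$, and \eq{light} is nonzero because $R_A>0$. The usual link between the neutrino mass and the sneutrino splitting \cite{GH,HKK} therefore fails.

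{\bf 6.} Eq.~\eq{main} extends the mechanism of ref.~\cite{FLT} to two loops for all slepton--Higgs quartics with $\Delta L=2$. It confirms the one-loop formula for degenerate superpartners and supplies the missing leading term when the gauginos are light.

The calculation does not fix the size of the quartic. By \eq{deg}, a mass of $0.05$~eV requires $h\simeq2\times10^{-9}\,(m/{\rm TeV})$, far above the value $F/M^2\sim10^{-15}$ of gravity mediation at the TeV scale. The two-loop term does not close this gap, and the atmospheric scale still calls for a lower $M$. A dimension-five operator present at the scale $M$ has to be added to \eq{main}. Finally, at very large $\tan\beta$ the tau Yukawa coupling approaches the gauge couplings. It then gives further two-loop terms, which we have not calculated.

\end{document}
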